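\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\Aac}{\mathsf{A}_{\mathrm{ac}}}
\newcommand{\Adc}{\mathsf{A}_{\mathrm{dc}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cov}{\vartriangleleft}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\dom}{\operatorname{dom}}

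\title{Intuitionistic set theory, analysis and transfinite induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We axiomatise the theorems of intuitionistic Zermelo--Fraenkel set theory with dependent choice in the language of analysis. They are exactly the consequences of elementary analysis with dependent choice and transfinite induction along the primitive recursive relations that $\ZFC$ proves well-founded. This extends a theorem of Friedman and \v{S}\v{c}edrov from arithmetic to analysis, where its classical counterpart is false. As an application, the set theory does not prove Borel determinacy, even with excluded middle for all formulas of analysis.
\end{abstract}

\maketitle

\section*{Introduction}

What does set theory prove about the natural numbers that arithmetic does not? The classical answer, which rests on the completeness of the $\omega$-rule, is that it supplies more transfinite induction and nothing else (see~\cite{KL}). In 1985, Friedman and \v{S}\v{c}edrov~\cite{FS} obtained the intuitionistic version. Every arithmetical theorem of intuitionistic set theory has a recursive proof tree which the set theory proves to be well-founded, and so follows from transfinite induction along a recursive well-ordering.

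Much of constructive mathematics, however, is about real numbers and continuous functions. Its natural language is that of \emph{analysis}, with variables for numbers and for sequences of numbers~\cite{KV,TvD}. This leaves the problem of describing the theorems of intuitionistic Zermelo--Fraenkel set theory $\IZF$ in that language. Classically, no description by transfinite induction is possible. Borel determinacy is a theorem of $\ZF$ with dependent choice~\cite{Martin}, but it fails in an $\omega$-model of second-order arithmetic~\cite{Friedman}, and an $\omega$-model satisfies induction along every recursive well-ordering. We know of no earlier answer to the intuitionistic problem, nor have we found it posed in print in this form.

Our main contribution is to solve the problem in the presence of dependent choice $\DC$, or of countable choice $\AC_\omega$. Write $\Adc$ for elementary intuitionistic analysis with dependent choice, a theory which has no variables for sets (Definition~\ref{def:theories}).

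\begin{mainthm}
A sentence of analysis is provable in $\IZF+\DC$ if and only if it is provable in $\Adc$ from transfinite induction along a primitive recursive relation that $\ZFC$ proves to be well-founded.
\end{mainthm}

This is Theorem~\ref{thm:main}, and the version for countable choice is Theorem~\ref{thm:ac}. Thus Powerset, Separation and Collection affect constructive analysis only through the recursive ordinals that they provide. Since the sentence is arbitrary, any further axioms of analysis can be added on both sides (Corollary~\ref{cor:axioms}). In particular, $\IZF+\DC$ with excluded middle for all formulas of analysis does not prove determinacy even for $\Sigma^0_5$ games (Corollary~\ref{cor:det}). The theorem does not extend to sentences with set variables (Remark~\ref{rmk:sets}).

The general plan of the proof is that of~\cite{FS}: obtain a well-founded proof tree by an algebraic completeness argument, and then make the tree recursive. The obstacle in analysis is that a Heyting-valued model built from syntax usually contains many functions which the syntax does not name, and the function quantifiers range over these too. We overcome it by forcing with countably infinite conditions and adding a \emph{limit rule}. This rule compresses an infinite tree of covers into a single condition, with a new parameter that records the branch. It makes every function of the model locally equal to a parameter (Proposition~\ref{prop:functions}), and it makes the model satisfy $\DC$ (Proposition~\ref{prop:dc}). At the same time, it is sound in $\Adc$ (Proposition~\ref{prop:sound}).

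Completeness proofs by covers are well known in formal topology~\cite{Sambin,CS}. The limit rule is a relative of the dependent choice rules of infinitary logic~\cite{Karp,Espindola}. We also rely on Grayson's Heyting-valued models~\cite{Grayson} and on a form of Church's rule due to Rathjen~\cite{Rathjen}.

\smallskip
\noindent\emph{Outline of the paper.}
Section~\ref{sec:prelim} introduces the theories and the results that we quote. Section~\ref{sec:calculus} defines an infinitary calculus and proves it sound in analysis. Section~\ref{sec:forcing} proves, by Kripke--Joyal forcing, that the calculus derives every theorem of set theory in the language of analysis. Section~\ref{sec:conservation} deduces the conservation theorems, and Section~\ref{sec:applications} gives applications. Section~\ref{sec:con} lists some remaining questions.

\smallskip
\noindent\emph{Notation.}
Finite objects are identified with their numerical codes. A \emph{decidable} set is a subset of $\omega$ given by a characteristic function, which need not be recursive. For a finite sequence $t$, we write $|t|$ for its length and $t*k$ for its extension by $k$. A \emph{tree} is a decidable set of finite sequences that contains the empty sequence $\varnothing$ and is closed under initial segments. For a function $\gamma$, we write $(\gamma)_n$ for $x\mapsto\gamma(\langle n,x\rangle)$.

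\section{Analysis and set theory}\label{sec:prelim}

\subsection*{The language of analysis}
The language $\cL$ has number variables $x,y,\dots$, function variables $\alpha,\beta,\dots$, and symbols for the primitive recursive functions. If $t$ is a term, so is $\alpha(t)$. The atomic formulas are $\bot$ and equations between terms, and $\alpha=\beta$ abbreviates $\forall x\,\alpha(x)=\beta(x)$. Quantifiers of both sorts are allowed.

\begin{defn}\label{def:theories}
The intuitionistic theory $\Aac$ has the axioms of Heyting arithmetic, with induction for all formulas of $\cL$, and the schemes
\begin{gather*}
\forall x\exists y\,\psi(x,y)\to\exists\alpha\forall x\,\psi(x,\alpha(x)),\tag{$\AC_{00}$}\\
\forall x\exists\alpha\,\psi(x,\alpha)\to\exists\gamma\forall x\,\psi(x,(\gamma)_x).\tag{$\AC_{01}$}
\end{gather*}
The theory $\Adc$ has, in addition, the scheme $\DC_1$: if $\forall\alpha(\chi(\alpha)\to\exists\beta(\chi(\beta)\wedge\psi(\alpha,\beta)))$ and $\chi(\alpha_0)$, then there is $\gamma$ with $(\gamma)_0=\alpha_0$ and
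\[
\forall x\,\big(\chi((\gamma)_x)\wedge\psi((\gamma)_x,(\gamma)_{x+1})\big).
\]
All schemes allow parameters.
\end{defn}

Up to definitional extension, these are the usual systems $\mathsf{EL}+\AC_{01}$ and $\mathsf{EL}+\DC_1$. For a primitive recursive relation $\prec$, we write $\TI(\prec)$ for the scheme
\[
\forall x\big(\forall y(y\prec x\to\psi(y))\to\psi(x)\big)\to\forall x\,\psi(x)\qquad(\psi\in\cL).
\]

\subsection*{Set theory}
The intuitionistic theory $\IZF$ has the axioms of Extensionality, Pairing, Union, Infinity and Powerset, and the schemes of Separation, Collection and Set Induction. We read $\cL$ in set theory by letting its variables range over $\omega$ and $\omega^\omega$. Then $\IZF+\AC_\omega$ contains $\Aac$, and $\IZF+\DC$ contains $\Adc$.

A subset of $\omega$ is \emph{progressive} for a relation $\prec$ if it contains $n$ whenever it contains all $m\prec n$. We call $\prec$ \emph{well-founded} if the only progressive set is $\omega$. By Separation, this implies $\TI(\prec)$. Classically, it is equivalent to the absence of infinite descending sequences. A tree is well-founded if its immediate extension relation is.

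For a complete Heyting algebra $H$, an element of the Heyting-valued universe $V^H$ is called a \emph{name}. It is a function $u$ from a set $\dom(u)$ of names to $H$. Given families of names $w_i$ and elements $h_i\in H$, we write $\{w_i:h_i\}_i$ for a name $u$ such that
\[
\val{v\in u}=\bigvee\nolimits_i\big(h_i\wedge\val{v=w_i}\big).
\]
We write $n$ also for the canonical name of a number, and $\langle v,w\rangle$ for the canonical name of a pair.

\begin{thm}[Grayson~\cite{Grayson}; see also~\cite{Bell}]\label{thm:grayson}
Suppose that $\IZF\vdash\chi\to\psi$, for sentences $\chi$ and $\psi$. Then $\IZF$ proves that $\val\chi\le\val\psi$ in $V^H$, for every complete Heyting algebra $H$. Moreover, the natural numbers of $V^H$ are given by $\{n:1\}_{n\in\omega}$, and an equation between primitive recursive terms in numerals has value $1$ if it is true and $0$ if it is false.
\end{thm}

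\begin{thm}[Rathjen~\cite{Rathjen}, the rule $\mathsf{CR}_1$]\label{thm:rathjen}
Let $\mathsf T$ be $\IZF+\DC$ or $\IZF+\AC_\omega$, and let $\psi(d)$ have no other free variables. If $\mathsf T\vdash\exists d\in\omega^\omega\,\psi(d)$, then there is a number $e$ such that $\mathsf T$ proves that the partial recursive function $\{e\}$ is total and that $\psi(\{e\})$ holds.
\end{thm}

The next proposition lets us describe the provably well-founded relations classically. Its counterpart for arithmetic with comprehension is due to Berardi~\cite{Berardi}.

\begin{prop}\label{prop:wf}
If $\ZFC$ proves that a primitive recursive relation $\prec$ is well-founded, then so does $\IZF$.
\end{prop}

\begin{proof}
By absoluteness of $\Pi^1_1$ sentences for $L$, the theory $\ZF$ proves that $\prec$ has no infinite descending sequence. We now argue in $\IZF$. Let $I$ be the least progressive set, so that $n\in I$ if and only if all $m\prec n$ are in $I$.

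Let $Q$ be the set of non-empty finite descending sequences. Consider the subsets $U\subseteq Q$ such that $t\in U$ if and only if all immediate extensions of $t$ in $Q$ belong to $U$. They form the complete Heyting algebra of the formal topology in which a sequence is covered by its immediate extensions. The set of sequences whose last entry is in $I$ belongs to this algebra. By induction on $I$, it is the least element $0$.

The elements fixed by double negation form a complete Boolean algebra $B$ with the same $0$ and $1$. Let $[t]\in B$ be the element generated by $t$. Then $1$ is the join of the $[t]$ with $|t|=1$, each $[t]$ is the join of the elements given by its immediate extensions, and distinct sequences of equal length give disjoint elements. Hence
\[
\big\{\langle |t|-1,\ \text{last entry of }t\rangle:[t]\big\}_{t\in Q}
\]
is, with value $1$, an infinite descending sequence. But $V^B$ satisfies $\ZF$, by Theorem~\ref{thm:grayson} and the fact that $B$ is Boolean. So $0=1$, which gives $I=\omega$.
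\end{proof}

\section{A calculus of covers}\label{sec:calculus}

\subsection*{Positions and sequents}
Fix a sentence $\varphi$ of $\cL$. By introducing quantified variables for subterms, we may assume that its atomic subformulas are of the form $\alpha(x)=y$ or contain no function variable. We call those of the second kind, including $\bot$, \emph{numerical}. Let $\Phi$ be the finite set consisting of the subformulas of $\varphi$, together with $\bot$ and $\alpha(x)=y$.

We use a countable supply of function \emph{parameters} $a,b,\dots$, identified with numbers. An \emph{instance} is a formula of $\Phi$ with an assignment of numbers and parameters to its free variables. An instance of a formula $\alpha(x)=y$ is identified with the resulting \emph{equation} $a(n)=m$. The immediate subformulas of an instance are regarded as instances in the evident way.

A \emph{clause} is a finite list of equations, called its \emph{guards}, followed by an instance. An instance is a clause with no guards. If $\varepsilon$ is a list of equations and $c$ is a clause, we write $\varepsilon\Rightarrow c$ for their concatenation.

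\begin{defn}
A \emph{position} $p$ consists of a decidable set $X_p$ of parameters and a decidable set $\Gamma_p$ of clauses whose parameters lie in $X_p$. We write $q\le p$ if $X_p\subseteq X_q$ and $\Gamma_p\subseteq\Gamma_q$. A \emph{sequent}
\[
p\cov(q_k)_{k\in K}
\]
consists of a position $p$ and a family of positions $q_k\le p$, indexed by a decidable set $K$.
\end{defn}

We write $c\in p$ for $c\in\Gamma_p$, and $\top$ for the position with no parameters and no clauses. We use $+$ for adding clauses or a parameter to a position, and $p\cup q$ for the componentwise union. The sequent $p\cov(p+A)$ is abbreviated to $p\vdash A$. Whenever we use this notation, the parameters of the instance $A$ are required to lie in $X_p$.

\subsection*{The rules}
There are five structural rules. Rules stated without premises are axioms.
\begin{enumerate}[label=(S\arabic*)]
\item From $p\cov(q_k)_k$ infer $r\cov(r\cup q_k)_k$, provided that $r\le p$ and $X_r\cap X_{q_k}=X_p$ for all $k$.
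\item From $p\cov(q_k)_k$ and $q_k\cov(r_{k,l})_l$ for all $k$, infer $p\cov(r_{k,l})_{k,l}$.
\item From $p\cov(q_k)_k$ infer $p\vdash A$, provided that $A\in q_k$ for all $k$.
\item $p\cov(p+\Delta)$, provided that for some list $\varepsilon$ of equations belonging to $p$ we have $(\varepsilon\Rightarrow c)\in p$ for all $c\in\Delta$. In particular, $p\cov(p)$.
\item (\emph{Limit rule.}) From $p_t\cov(p_{t*k})_{t*k\in T}$ for all $t\in T$, infer $p_\varnothing\cov(L)$.
\end{enumerate}
The data for the limit rule are a tree $T$, positions $(p_t)_{t\in T}$, a labelling $\ell\colon T\to\omega$, a level function $\lambda$ from parameters to $\omega$, a decidable set $Y$ of parameters, and distinct $b,z\in Y$. We require that
\begin{itemize}
\item $X_{p_t}\subseteq Y\setminus\{b,z\}$ for all $t\in T$;
\item $\lambda$ has value $0$ on $X_{p_\varnothing}$, and value $|t|+1$ on $X_{p_{t*k}}\setminus X_{p_t}$.
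\end{itemize}
For $t=(t_0,\dots,t_{n-1})$, let $\varepsilon_t$ be the list $b(0)=t_0,\dots,b(n-1)=t_{n-1}$. The position $L$ has $X_L=Y$. Its clauses are those of $p_\varnothing$ and, for each non-empty $t$,
\begin{equation}\label{eq:limit}
\begin{aligned}
&\varepsilon_t\Rightarrow c &&\text{if $t\in T$ and $c\in p_t$},\\
&\varepsilon_t\Rightarrow z(|t|-1)=\ell(t) &&\text{if $t\in T$},\\
&\varepsilon_t\Rightarrow\bot &&\text{if $t\notin T$}.
\end{aligned}
\end{equation}
This set is decidable, because $t$ can be read off from an initial segment of the clause.

The rules for atomic instances are the following.
\begin{enumerate}[label=(A\arabic*)]
\item $p\cov(p+a(n)=m)_{m\in\omega}$, for $a\in X_p$ and $n\in\omega$.
\item $p\cov(\,)$, if $p$ contains a false numerical instance, or two equations $a(n)=m$ and $a(n)=m'$ with $m\ne m'$.
\item $p\vdash A$, if $A$ is a true numerical instance.
\end{enumerate}
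Finally, each compound instance $C$ has a \emph{left rule}, which is an axiom available when $C\in p$, and a \emph{right rule}, with conclusion $p\vdash C$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
C&\text{left rule}&\text{right rule}\\ \hline
A\wedge B&p\cov(p+A+B)&\text{if }A\in p\text{ and }B\in p\\
A\vee B&p\cov(p+A,\ p+B)&\text{if }A\in p\text{ or }B\in p\\
A\to B&p\vdash B,\ \text{if }A\in p&\text{from }p+A\vdash B\\
\exists x\,A&p\cov(p+A(n))_{n\in\omega}&\text{if }A(n)\in p\text{ for some }n\\
\forall x\,A&p\vdash A(n)&\text{from }p\vdash A(n)\text{ for all }n\\
\exists\alpha\,A&p\cov(p+a+A(a)),\ \text{if }a\notin X_p&\text{if }A(a)\in p\text{ for some }a\in X_p\\
\forall\alpha\,A&p\vdash A(a),\ \text{if }a\in X_p&\text{from }p+a\vdash A(a),\ \text{with }a\notin X_p
\end{array}
\]

\subsection*{Derivations}
A sequent is coded by a single function, and every rule has a decidable set of premises. A \emph{prederivation} is a tree whose nodes are labelled with a sequent, a rule and the data for applying that rule, in such a way that the immediate extensions of a node carry its premises. The data include witnesses for the existential side conditions. A \emph{derivation} is a prederivation whose tree is well-founded.

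A prederivation is again coded by a single function. Once the data are given, all requirements above are universally quantified decidable statements. So there is a predicate $\mathrm{Cor}(d,n)$, primitive recursive in $d$, such that
\begin{equation}\label{eq:cor}
\forall n\,\mathrm{Cor}(d,n)\quad\text{says that $d$ is a prederivation of }\top\vdash\varphi.
\end{equation}
In $\IZF+\AC_\omega$, the derivable sequents are closed under the rules: choose derivations of the premises and join them under a new root.

\subsection*{Soundness}
A function $\gamma$ interprets each parameter $a$ as $(\gamma)_a$. Since $\Phi$ is finite, a case distinction gives a formula of $\cL$, written $\gamma\models A$, which expresses that the instance $A$ holds under this interpretation. The theory $\Aac$ proves Tarski's clauses for it.

A clause holds if its guards imply its final instance, and $\gamma\models p$ means that all clauses of $p$ hold. Write $\gamma=_X\delta$ if $(\gamma)_a=(\delta)_a$ for all $a\in X$. Then $\Aac$ proves that $\gamma\models p$ and $\gamma=_{X_p}\delta$ imply $\delta\models p$, and similarly for instances.

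\begin{defn}
A sequent $p\cov(q_k)_{k\in K}$ is \emph{valid} if for every $\gamma\models p$ there are $k\in K$ and $\delta$ such that $\delta=_{X_p}\gamma$ and $\delta\models q_k$.
\end{defn}

Validity is expressed by one formula of $\cL$, applied to the code of the sequent. Note that $p\vdash A$ is valid exactly when $\gamma\models p$ implies $\gamma\models A$. In particular, $\top\vdash\varphi$ is valid exactly when $\varphi$ holds.

\begin{prop}\label{prop:sound}
The theory $\Adc$ proves that every application of a rule preserves validity. For the rules other than {\upshape(S5)}, the theory $\Aac$ suffices.
\end{prop}

\begin{proof}
For (S1), let $\gamma\models r$. The premise gives $k$ and $\delta\models q_k$ with $\delta=_{X_p}\gamma$. Let $\delta'$ agree with $\gamma$ on $X_r$ and with $\delta$ elsewhere. Since $X_r\cap X_{q_k}=X_p$, it also agrees with $\delta$ on $X_{q_k}$. Hence $\delta'\models r\cup q_k$. For (S2), apply the premises in succession. For (S3), if $\delta\models A$ and $\delta=_{X_p}\gamma$, then $\gamma\models A$. For (S4), take $\delta=\gamma$.

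The atomic and logical rules follow from Tarski's clauses. In the two rules with $a\notin X_p$, we change $(\gamma)_a$ to the required function, which does not affect $\gamma\models p$.

For (S5), let $\gamma\models p_\varnothing$. Apply $\DC_1$ to the pairs $(t,\delta)$ with $t\in T$ and $\delta\models p_t$. The premises give a sequence of such pairs $(t^n,\gamma_n)$, starting from $(\varnothing,\gamma)$, in which $t^{n+1}$ is an immediate extension of $t^n$ and $\gamma_{n+1}$ agrees with $\gamma_n$ on $X_n:=X_{p_{t^n}}$. Define $\delta$ by
\[
(\delta)_b(n)=\text{last entry of }t^{n+1},\qquad
(\delta)_z(n)=\ell(t^{n+1}),\qquad
(\delta)_a=(\gamma_{\lambda(a)})_a\quad(a\ne b,z).
\]
If $a\in X_n$, then $\lambda(a)$ is the least $m\le n$ with $a\in X_m$, and so $(\delta)_a=(\gamma_n)_a$. Therefore $\delta=_{X_0}\gamma$, and $\delta\models p_{t^n}$ for every $n$. The guards $\varepsilon_t$ hold under $\delta$ exactly when $t=t^{|t|}$. It follows that all clauses in~\eqref{eq:limit} hold, so $\delta\models L$.
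\end{proof}

\section{Kripke--Joyal forcing}\label{sec:forcing}

Throughout this section we work in $\IZF+\DC$, with $\varphi$ and $\Phi$ fixed as above.

\subsection*{The covering relation}
A \emph{reservoir} for a position $p$ is an unbounded decidable set of parameters disjoint from $X_p$. A \emph{condition} is a position that has a reservoir. The conditions form a poset $P$, with greatest element $\top$. A \emph{sieve} is a downward closed subset of $P$. By enumerating a reservoir in increasing order, we can split it into two, or into a sequence of, disjoint reservoirs.

\begin{defn}
A sieve $R$ \emph{covers} a condition $p$ if, for every reservoir $W$ for $p$, there is a derivable sequent $p\cov(q_k)_{k\in K}$ such that $q_k\in R$ and $X_{q_k}\subseteq X_p\cup W$ for all $k\in K$.
\end{defn}

\begin{lemma}\label{lem:topology}
Let $R$ and $S$ be sieves and let $p\in P$.
\begin{enumerate}
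\item If $p\in R$, then $R$ covers $p$.
\item If $R$ covers $p$, then it covers every condition $r\le p$.
\item If $R$ covers $p$ and $S$ covers every $q\in R$ with $q\le p$, then $S$ covers $p$.
\item If $R$ and $S$ cover $p$, then so does $R\cap S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (S4). For (ii), split a reservoir for $r$ into $W_0$ and $W_1$. Then $W_0$ is a reservoir for $p$, and it gives a derivable sequent $p\cov(q_k)_k$ with $q_k\in R$ and $X_r\cap X_{q_k}=X_p$. By (S1), we derive $r\cov(r\cup q_k)_k$. Each $r\cup q_k$ has the reservoir $W_1$ and lies below $q_k$, so it belongs to $R$.

For (iii), split a reservoir for $p$ into $W_0$ and $W_1$, and use $W_0$ to obtain $p\cov(q_k)_k$ with $q_k\in R$. Then $W_1$ is a reservoir for each $q_k$. By countable choice, we obtain derivable sequents $q_k\cov(r_{k,l})_l$ with $r_{k,l}\in S$ and new parameters in $W_1$. Now apply (S2).

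For (iv), let $q\in R$ with $q\le p$. By (ii), $S$ covers $q$. The conditions witnessing this lie below $q$, so $R\cap S$ covers $q$. Now apply (iii).
\end{proof}

By the lemma, $j(R)=\{p\mid R\text{ covers }p\}$ defines a nucleus on the lattice of sieves. Its fixed points form a complete Heyting algebra $H$. We consider $V^H$, and write $p\Vdash\psi$ for $p\in\val\psi$. This relation satisfies the usual Kripke--Joyal clauses~\cite[Chapter~VI]{MM}:
\begin{itemize}
\item $p\Vdash\bot$ if and only if the empty sieve covers $p$;
\item $p\Vdash\psi\wedge\chi$ if and only if $p\Vdash\psi$ and $p\Vdash\chi$;
\item $p\Vdash\psi\to\chi$ if and only if every $q\le p$ that forces $\psi$ also forces $\chi$;
\item $p$ forces a universal statement if and only if it forces every instance;
\item $p$ forces a disjunction, or an existential statement, if and only if it is covered by the conditions that force a disjunct, or an instance.
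\end{itemize}
For number quantifiers, the instances are given by numerals. Forcing is monotone, and it is \emph{local}: if the conditions forcing $\psi$ cover $p$, then $p\Vdash\psi$.

We shall often use the following immediate consequence of the definition of covering.
\begin{equation}\label{eq:same}
\parbox{0.85\textwidth}{If $p\in P$ and $p\cov(q_k)_k$ is derivable, with $X_{q_k}=X_p$ for all $k$, then every sieve containing the $q_k$ covers $p$.}
\end{equation}
For an instance $A$, let $[A]$ be the sieve $\{q\in P\mid A\in q\}$, and put $\|A\|=j[A]$.

\begin{lemma}\label{lem:derivable}
Let $p\in P$, and let $A$ be an instance with parameters in $X_p$. Then $p\in\|A\|$ if and only if $p\vdash A$ is derivable.
\end{lemma}

\begin{proof}
If $[A]$ covers $p$, choose a reservoir and apply (S3). The converse follows from~\eqref{eq:same}.
\end{proof}

\subsection*{Functions and dependent choice}
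For a parameter $a$, define the name
\[
\dot a=\big\{\langle n,m\rangle:\|a(n)=m\|\big\}_{n,m\in\omega}.
\]
Then $\val{\langle n,m\rangle\in\dot a}=\|a(n)=m\|$. If $a\in X_p$, then $p\Vdash\dot a\in\omega^\omega$. Indeed, totality follows from (A1), and single-valuedness from (A2) and Lemma~\ref{lem:topology}(iv).

Fix a condition $p$ and a reservoir $W$ for it. Split $W$ into two parameters $b,z$ and a sequence of reservoirs $W_0,W_1,\dots$. A \emph{tree of covers} for these data is a tree $T$, with conditions $(p_t)_{t\in T}$, such that $p_\varnothing=p$, each sequent $p_t\cov(p_{t*k})_{t*k\in T}$ is derivable, and
\[
X_{p_{t*k}}\subseteq X_{p_t}\cup W_{|t|+1}.
\]
In this situation, $W_{|t|+1}$ is a reservoir for $p_t$. Hence, given a sieve that covers $p_t$, we can choose the conditions $p_{t*k}$ inside it. Countable choice lets us do so for all nodes of one length, and $\DC$ lets us build the whole tree in this way.

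\begin{lemma}\label{lem:limit}
Given a tree of covers and a labelling $\ell\colon T\to\omega$, there is a condition $L$ such that $p\cov(L)$ is derivable and $b,z\in X_L\subseteq X_p\cup W$. The conditions $L_t$ obtained by adding the equations of $\varepsilon_t$ to $L$ have the following properties.
\begin{enumerate}
\item For each $n$, if $L_t\Vdash\psi$ for all $t\in T$ of length $n$, then $L\Vdash\psi$.
\item If $t\ne t'$ and $|t|=|t'|$, then every condition below both $L_t$ and $L_{t'}$ forces $\bot$.
\item If $t\in T$, then $L_t$ forces everything that $p_t$ forces. If also $t\ne\varnothing$, then $L_t\Vdash\dot z(|t|-1)=\ell(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (S5) with $Y=X_p\cup(W\setminus W_0)$, and with $\lambda$ equal to $n$ on $W_n$ for $n\ge1$ and to $0$ elsewhere. The resulting position $L$ has the reservoir $W_0$.

By $n$ applications of (A1), using~\eqref{eq:same} and locality, $L$ forces everything that is forced by $L_t$ for all sequences $t$ of length $n$. If $t\notin T$, then (S4) gives $L_t\vdash\bot$, so $L_t\Vdash\bot$ by (A2). This proves (i). Part (ii) follows from (A2).

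Part (iii) is clear for $t=\varnothing$, since $L\le p$. For non-empty $t\in T$, rule (S4) and~\eqref{eq:limit} give
\[
L_t\cov\big(L_t+\Gamma_{p_t}+z(|t|-1)=\ell(t)\big).
\]
The condition on the right lies below $p_t$ and forces the displayed value of $\dot z$. Now use~\eqref{eq:same} and locality.
\end{proof}

\begin{prop}[Functions are locally parameters]\label{prop:functions}
If $p\Vdash f\in\omega^\omega$, then the sieve
\[
F=\{q\in P\mid q\Vdash f=\dot a\text{ for some }a\in X_q\}
\]
covers $p$.
\end{prop}

\begin{proof}
Let $W$ be a reservoir for $p$. For each $n$, every condition below $p$ is covered by the conditions that force $f(n)=m$ for some $m$. So we can build a labelled tree of covers with $p_{t*k}\Vdash f(|t|)=\ell(t*k)$. Let $L$ be given by Lemma~\ref{lem:limit}.

By part (iii) of that lemma, $L_t\Vdash f(n)=\dot z(n)$ for all $t\in T$ of length $n+1$. By part (i), $L$ forces this equation. As $n$ was arbitrary, $L\Vdash f=\dot z$. Thus $L\in F$, and $p\cov(L)$ is the required sequent.
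\end{proof}

\begin{prop}\label{prop:dc}
The axiom $\DC$ has value $1$ in $V^H$.
\end{prop}

\begin{proof}
Suppose that $p$ forces $v\in u$ and $\forall x\in u\,\exists y\in u\ \langle x,y\rangle\in R$, where $u$, $v$ and $R$ are names. Let $W$ be a reservoir for $p$. We build a tree of covers, together with names $v_t\in\dom(u)\cup\{v\}$, such that $v_\varnothing=v$ and
\[
p_t\Vdash v_t\in u,\qquad p_{t*k}\Vdash\langle v_t,v_{t*k}\rangle\in R.
\]
This is possible because, given $p_t$ and $v_t$, the conditions that force $w\in u\wedge\langle v_t,w\rangle\in R$ for some $w\in\dom(u)$ cover $p_t$. Let $L$ be given by Lemma~\ref{lem:limit}, with any labelling, and define
\[
s=\big\{\langle|t|,v_t\rangle:j(\{q\in P\mid q\le L_t\})\big\}_{t\in T}.
\]
By parts (i) and (ii) of the lemma, $L$ forces that $s$ is a function on $\omega$. It also forces $s(0)=v$. If $t*k\in T$ and $|t|=n$, then $L_{t*k}\le L_t$, so $L_{t*k}$ forces $s(n)=v_t$ and $s(n+1)=v_{t*k}$. By parts (iii) and (i), $L$ forces $s(n+1)\in u$ and $\langle s(n),s(n+1)\rangle\in R$.

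Since $W$ was arbitrary, the conditions forcing the existence of such a sequence cover $p$. So $p$ forces it too.
\end{proof}

\subsection*{Completeness}
We read an instance as a statement about $V^H$ by replacing each parameter $a$ with $\dot a$.

\begin{prop}[Truth lemma]\label{prop:truth}
Let $p\in P$, and let $C$ be an instance with parameters in $X_p$. Then $p\Vdash C$ if and only if $p\in\|C\|$.
\end{prop}

\begin{proof}
The proof is by an external induction on the finitely many formulas of $\Phi$. We use Lemma~\ref{lem:derivable} throughout. For equations, the claim holds by the definition of $\dot a$. If $C$ is numerical and true, both sides hold, the right one by (A3). If $C$ is numerical and false, both sides say that the empty sieve covers $p$, the right one by (A2). So let $C$ be compound.

\smallskip
\noindent\emph{From $p\in\|C\|$ to $p\Vdash C$.} By locality, we may assume that $C\in p$. For $\wedge$, $\vee$, $\exists x$ and $\forall x$, the claim follows from the left rule, \eqref{eq:same} and the induction hypothesis.

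Let $C$ be $A\to B$, and let $q\le p$ force $A$. By the induction hypothesis, $[A]$ covers $q$. For each $r\le q$ in $[A]$, the left rule gives $r\vdash B$, so $r\Vdash B$. By locality, $q\Vdash B$.

Let $C$ be $\exists\alpha A$. Given a reservoir for $p$, choose $a$ in it. Then $p+a+A(a)$ is a condition. It forces $\dot a\in\omega^\omega$ and $A(a)$, and hence $C$. By the left rule, the conditions forcing $C$ cover $p$.

Let $C$ be $\forall\alpha A$, and let $q\le p$ force $f\in\omega^\omega$. By Proposition~\ref{prop:functions}, $q$ is covered by conditions $r\le q$ that force $f=\dot a$ for some $a\in X_r$. For these, the left rule gives $r\vdash A(a)$. So $r$ forces $A(a)$, and hence $A(f)$. By locality, $q\Vdash A(f)$.

\smallskip
\noindent\emph{From $p\Vdash C$ to $p\in\|C\|$.} Let $C$ be $A\wedge B$. By the induction hypothesis, $[A]\cap[B]$ covers $p$. By the right rule, its members below $p$ belong to $\|C\|$. Hence so does $p$.

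Let $C$ be $A\vee B$, $\exists xA$ or $\exists\alpha A$. Then $p$ is covered by conditions $q\le p$ that force, respectively, a disjunct, an instance $A(n)$, or an instance $A(a)$ with $a\in X_q$. In the last case, this uses Proposition~\ref{prop:functions}. By the induction hypothesis and Lemma~\ref{lem:topology}(iii), $p$ is covered by conditions that contain such an instance. These belong to $\|C\|$ by the right rule, and hence so does $p$.

Let $C$ be $A\to B$. By the induction hypothesis, $p+A$ forces $A$. It therefore forces $B$, so $p+A\vdash B$ is derivable. The right rule gives $p\vdash C$. If $C$ is $\forall xA$, then $p\vdash A(n)$ is derivable for all $n$, and again the right rule applies.

Finally, let $C$ be $\forall\alpha A$, and choose $a$ in a reservoir for $p$. The condition $p+a$ forces $\dot a\in\omega^\omega$, and hence $A(a)$. So $p+a\vdash A(a)$ is derivable, and the right rule gives $p\vdash C$.
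\end{proof}

\begin{thm}\label{thm:complete}
If $\IZF+\DC$ proves $\varphi$, then it proves that $\top\vdash\varphi$ has a derivation.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:grayson} and Proposition~\ref{prop:dc}, the theory proves $\top\Vdash\varphi$. Now apply Proposition~\ref{prop:truth} and Lemma~\ref{lem:derivable}.
\end{proof}

\section{Conservation}\label{sec:conservation}

\subsection*{Dependent choice}
It remains to make the derivation recursive and to carry out the induction on it in analysis.

\begin{thm}\label{thm:main}
For a sentence $\varphi$ of $\cL$, the following conditions are equivalent.
\begin{enumerate}
\item $\IZF+\DC\vdash\varphi$.
\item $\Adc+\TI(\prec)\vdash\varphi$, for some primitive recursive relation $\prec$ that $\IZF+\DC$ proves to be well-founded.
\item $\Adc+\TI(\prec)\vdash\varphi$, for some primitive recursive relation $\prec$ that $\ZFC$ proves to be well-founded.
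\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition~\ref{prop:wf}. Assume (i). By Theorems~\ref{thm:complete} and~\ref{thm:rathjen}, there is a number $e$ such that $\IZF+\DC$ proves that $\{e\}$ is total and is a derivation of $\top\vdash\varphi$. Define $\prec$ on triples of numbers by the following three clauses, and no others.
\begin{enumerate}[label=(\alph*)]
\item $(0,n,s+1)\prec(0,n,s)$, if the computation of $\{e\}(n)$ has not halted after $s$ steps.
\item $(1,n,s)\prec(1,n,s)$, if a computation of at most $s$ steps shows that $\mathrm{Cor}(\{e\},n)$ is false.
\item $(2,u*k,s')\prec(2,u,s)$, if a computation of at most $s'$ steps shows that $u*k$ is a node of the tree coded by $\{e\}$.
\end{enumerate}
This relation is primitive recursive, and $\IZF+\DC$ proves that it is well-founded. Indeed, part (a) is well-founded because $\{e\}$ is total, part (b) is empty by~\eqref{eq:cor}, and part (c) is well-founded because the tree is.

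Now argue in $\Adc+\TI(\prec)$. The statement that $\{e\}(n)$ halts is progressive on the triples $(0,n,s)$: either the computation halts within $s$ steps, or the induction hypothesis applies to $(0,n,s+1)$. So $\{e\}$ is total, and by $\AC_{00}$ it is a function $d$.

Transfinite induction also shows that $\prec$ is irreflexive. Since $\mathrm{Cor}$ is decidable, clause (b) gives $\forall n\,\mathrm{Cor}(d,n)$. Thus $d$ is a prederivation of $\top\vdash\varphi$.

Finally, consider the statement: if $u$ is a node of $d$, then its sequent is valid. By Proposition~\ref{prop:sound}, it is progressive on the triples $(2,u,s)$. Hence the sequent at the root is valid, and $\varphi$ holds.
\end{proof}

\begin{rmk}
One may require $\prec$ to be a linear order. The Kleene--Brouwer order on the non-empty $\prec$-descending sequences is primitive recursive, and $\ZFC$ proves it well-founded if it proves this of $\prec$. Induction along it, applied to a property of the last entry of a sequence, yields $\TI(\prec)$.
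\end{rmk}

\subsection*{Countable choice}
A weaker limit rule gives the corresponding result for countable choice.

\begin{thm}\label{thm:ac}
Theorem~\ref{thm:main} holds with $\IZF+\AC_\omega$ and $\Aac$ in place of $\IZF+\DC$ and $\Adc$.
\end{thm}

\begin{proof}
Replace (S5) by the rule with premises $p\cov(q_{n,k})_{k\in K_n}$, for $n\in\omega$, and conclusion $p\cov(L)$. Here $\lambda$ is required to have value $n+1$ on $X_{q_{n,k}}\setminus X_p$. The other side conditions and the position $L$ are as before, for the tree and positions
\begin{equation}\label{eq:product}
T=\{t\mid t_n\in K_n\text{ for all }n<|t|\},\qquad p_t=p\cup\bigcup_{n<|t|}q_{n,t_n}.
\end{equation}

This rule is sound in $\Aac$. Given $\gamma\models p$, use $\AC_{01}$ to choose $k_n\in K_n$ and $\gamma_{n+1}\models q_{n,k_n}$ with $\gamma_{n+1}=_{X_p}\gamma$. Put $\gamma_0=\gamma$ and $t^n=(k_0,\dots,k_{n-1})$, and define $\delta$ as in Proposition~\ref{prop:sound}. Then $\delta$ agrees with $\gamma$ on $X_p$ and with $\gamma_{n+1}$ on $X_{q_{n,k_n}}$. So $\delta\models p_{t^n}$ for all $n$, and $\delta\models L$ as before.

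In Section~\ref{sec:forcing}, dependent choice was used only to build trees of covers. We now use the trees~\eqref{eq:product}, where the new parameters of $q_{n,k}$ lie in $W_{n+1}$. Lemma~\ref{lem:limit} holds for them with the same proof. For Proposition~\ref{prop:functions}, choose by $\AC_\omega$ derivable sequents $p\cov(q_{n,k})_k$ in which each $q_{n,k}$ forces a value $m_{n,k}$ of $f(n)$, and put $\ell(t*k)=m_{|t|,k}$.

In place of Proposition~\ref{prop:dc}, we need that $V^H$ satisfies $\AC_\omega$. Suppose that $p\Vdash\forall n\in\omega\,\exists y\in u\ \langle n,y\rangle\in R$. Choose the sequents, and names $w_{n,k}\in\dom(u)$, so that $q_{n,k}$ forces $w_{n,k}\in u$ and $\langle n,w_{n,k}\rangle\in R$. By Lemma~\ref{lem:limit}, $L$ forces that
\[
\big\{\langle|t|,w_{|t|,k}\rangle:j(\{q\in P\mid q\le L_{t*k}\})\big\}_{t*k\in T}
\]
is a choice function. The remaining arguments are unchanged.
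\end{proof}

\section{Applications}\label{sec:applications}

Write $\TI_{\ZF}$ for the union of the schemes $\TI(\prec)$, where $\prec$ ranges over the primitive recursive relations that $\ZFC$ proves to be well-founded.

\begin{cor}\label{cor:axioms}
Let $\Sigma$ be any set of sentences of $\cL$. Then $\IZF+\DC+\Sigma$ and $\Adc+\TI_{\ZF}+\Sigma$ prove the same sentences of $\cL$. So do $\IZF+\AC_\omega+\Sigma$ and $\Aac+\TI_{\ZF}+\Sigma$.
\end{cor}

\begin{proof}
A proof of $\varphi$ in the set theory uses a finite conjunction $\sigma$ of members of $\Sigma$. Apply Theorem~\ref{thm:main} or Theorem~\ref{thm:ac} to $\sigma\to\varphi$. The converse follows from Proposition~\ref{prop:wf}.
\end{proof}

For example, $\Sigma$ may contain Markov's principle, Church's thesis or the limited principle of omniscience. It may also consist of the bar induction and continuity schemes of Kleene and Vesley~\cite{KV}, for formulas of $\cL$.

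\subsection*{Determinacy}
Let $\mathsf{LEM}_{\cL}$ be excluded middle for all formulas of $\cL$. Then $\Adc+\mathsf{LEM}_{\cL}$ is classical second-order arithmetic with dependent choice. Let $\mathsf{Det}$ be the sentence of $\cL$ asserting that all $\Sigma^0_5$ games are determined. It is a special case of Borel determinacy, and so a theorem of $\ZF+\DC$~\cite{Martin}.

Friedman~\cite{Friedman} showed that $\mathsf{Det}$ fails in the least $\beta$-model $M$ of second-order arithmetic. This is an $\omega$-model with a definable well-ordering of its reals, so it satisfies $\DC_1$.

\begin{cor}\label{cor:det}
If $\ZF$ is consistent, then $\IZF+\DC+\mathsf{LEM}_{\cL}$ does not prove $\mathsf{Det}$.
\end{cor}

\begin{proof}
Otherwise, by Corollary~\ref{cor:axioms}, $\mathsf{Det}$ follows from finitely many axioms of $\Adc+\TI_{\ZF}+\mathsf{LEM}_{\cL}$. Since $M$ is an $\omega$-model, $\ZFC$ proves that each of these axioms holds in $M$. It also proves that $\mathsf{Det}$ fails in $M$, and so it is inconsistent.
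\end{proof}

Friedman's work shows that Borel determinacy needs many iterations of the power set. The corollary shows that these do not suffice, even when all reasoning about reals is classical. Some excluded middle beyond the language of analysis is needed as well.

\begin{rmk}\label{rmk:sets}
Theorem~\ref{thm:main} fails if we add variables for arbitrary subsets of $\omega$, even if full comprehension is added to the base theory. Consider the sentence
\[
\big(\forall X\subseteq\omega\ (0\in X\vee0\notin X)\big)\to\mathsf{Det}.
\]
By Separation, its hypothesis implies excluded middle for all formulas. So it is a theorem of $\IZF+\DC$. But it is false in $M$, which satisfies comprehension, dependent choice and induction along every well-founded primitive recursive relation.
\end{rmk}

\section{Conclusions}\label{sec:con}

Two questions remain. First, we have not axiomatised the theorems of analysis of $\IZF$ without choice. Theorem~\ref{thm:ac} gives an upper bound, but the soundness of its limit rule uses $\AC_{01}$. We do not know whether elementary analysis with unique choice and $\TI_{\ZF}$ suffices. Secondly, one may ask for a similar theorem in all finite types. The limit rule names a function by collecting countably many of its values, so a different construction would be needed for functionals on $\omega^\omega$.

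\end{document}
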